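\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\LARGE Contact processes with disasters on hyperbolic groups:
  extinction rates and infinite-noise criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 60K35} (Primary)
  {\tt 60J80, 60K37, 82C27} (Secondary).}
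\footnotetext{\emph{Keywords and phrases.} Contact process, binomial
  disasters, temporal disorder, survival probability, critical exponents,
  acylindrically hyperbolic group}}

\begin{abstract}
  \noindent
  We study the contact process subject to global binomial disasters on
  regular trees and, more generally, on Cayley graphs of acylindrically
  hyperbolic groups. For every strength of the disasters, we find the order
  of the survival probability in all five regimes known from branching
  processes in random environment. At and near the critical point we obtain
  exact asymptotics, an explicit scaling function and a Rayleigh limit for
  the logarithm of the population size. This establishes the mean-field
  infinite-noise exponents of Vojta and Hoyos for an interacting particle
  system.
\end{abstract}

\section{Introduction}
Let a birth-death process take place on a graph, where every vertex has room
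for one individual and a child is sent to a random neighbour of its parent.
Children that land on an occupied vertex are lost. This is the contact
process of \cite{Harris1974}, the basic model of a population with local
competition. Suppose further that disasters hit the whole graph at rate
$\kappa$, and that each individual independently survives a disaster with
probability $p$. We ask how likely the population is to be alive at a late
time $t$.

Without competition the answer is known in detail. \cite{Kaplan1975} found
the criterion for extinction, and \cite{BuehlerPuri1989} analysed the
birth-death case given the disaster times. Using a duality with $p$-jump
processes, \cite{HP2020} computed the exponential decay rate of the survival
probability and observed a phase transition in this rate. These models are
branching processes in random environment, for which five regimes are
distinguished: supercritical, critical, and weakly, intermediately and
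strongly subcritical. See \cite{Kozlov1976} and \cite{AGKV2005} for the
critical case, \cite{GuivarchLiu2001} and \cite{GKV2003} for the subcritical
cases, and \cite{Bansaye2013} for continuous state processes with
disasters. This theory rests on the branching property, which makes the
logarithm of the conditional mean a random walk.

With competition this random walk is lost, and most of what is known comes
from physics, where one speaks of \emph{temporal disorder}.
\cite{Kinzel1985} argued that arbitrarily weak temporal disorder changes the
critical exponents, and \cite{Vazquez2011} described a temporal Griffiths
phase. \cite{VojtaHoyos2015} and \cite{Barghathi2016} predicted an
\emph{infinite-noise} critical point. Its mean-field form, which they derive
from the logistic equation, is as follows. The critical survival probability
decays like $t^{-1/2}$ instead of $t^{-1}$. At distance $\varepsilon$ from
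the critical point, the probability of ultimate survival is of order
$\varepsilon$ on one side, and the decay rate is of order $\varepsilon^2$
instead of $\varepsilon$ on the other. Among rigorous results,
\cite{KSV2022} proved survival for oriented percolation with rare bad time
layers. For environments that evolve independently at different sites, see
\cite{SteifWarfheimer2008}. Without disorder, the critical process was
studied on trees by \cite{Pemantle1992}, \cite{MSZ1994} and
\cite{Schonmann1998}, and on nonamenable groups by \cite{Swart2009}. We know
of no earlier work that determines the critical exponents of a spatial
contact process with temporal disorder.

Here we do so on all Cayley graphs of acylindrically hyperbolic groups, a
class that contains the regular trees of degree at least three. No parameter
is assumed to be small or large. Theorem~\ref{thm:regimes} expresses the
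survival probability, up to constants, through the conditional mean at the
single time $t$, and deduces all five regimes with their polynomial
corrections. Theorem~\ref{thm:critical} gives exact asymptotics at and near
the critical point, and Theorem~\ref{thm:noise} describes the fluctuations.

The proofs start from a geometric inequality, which shows that the logarithm
of the conditional mean is additive in time up to a bounded error, uniformly
in the disaster times. On trees and without disasters, this is the key
observation of \cite{MSZ1994}. These errors accumulate, so the fluctuation
theory of random walks does not apply. We replace it by arguments that cut
the time axis only a bounded number of times: a cyclic shift, a
decomposition at the minimum, and an exchange of two environments. The exact
critical constant comes from the subadditive ergodic theorem, applied to the
dual process along ladder times.

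Section~\ref{S:res} contains the results. In Section~\ref{S:quenched} we
study the process for fixed disaster times, and in Section~\ref{S:mean} the
fluctuations of its conditional mean. The three theorems are proved in
Section~\ref{S:proofs}, and the geometric inequality in
Appendix~\ref{S:product}.

\section{Results}\label{S:res}

\subsection{Contact Processes with Binomial Disasters}

Let $G$ be a group with identity $o$ and a finite symmetric generating set
$S\not\ni o$.

\begin{definition}
  Let $b>0$, $d,\kappa\geq0$ and $p\in(0,1)$. The \emph{contact process with
  binomial disasters} is the Markov process $(\xi_t)_{t\geq0}$ on the finite
  subsets of $G$ with generator
  \begin{align*}
    \mathcal Gf(A)
    &=\frac b{|S|}\sum_{x\in A}\sum_{s\in S}\big(f(A\cup\{xs\})-f(A)\big)
      +d\sum_{x\in A}\big(f(A\setminus\{x\})-f(A)\big)\\
    &\qquad+\kappa\sum_{B\subseteq A}p^{|B|}(1-p)^{|A\setminus B|}
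      \big(f(B)-f(A)\big).
  \end{align*}
  We start in $\xi_0=\{o\}$, set $Z_t:=|\xi_t|$ and denote the law by $\Pw$
  or $\Pw_\kappa$. The set of disaster times is called $\omega$, and
  $P_\omega$, $E_\omega$ refer to the law given $\omega$. Finally,
  \[
    L_t:=\log E_\omega[Z_t],\qquad u_t:=P_\omega(Z_t>0),\qquad
    u_\infty:=\lim_{t\to\infty}u_t.
  \]
\end{definition}

\noindent
We fix $G,S,b,d,p$, let $\kappa$ vary, and assume throughout:
\begin{itemize}
\item[$(A_1)$] $G$ is acylindrically hyperbolic.
\item[$(A_2)$] For $\kappa=0$, the process survives with positive
  probability.
\end{itemize}

\begin{remark}\
  \begin{enumerate}
  \item $(A_1)$ means that $G$ has a non-elementary acylindrical action on a
    Gromov hyperbolic space \citep{Osin2016}. Examples are all
    non-elementary hyperbolic groups, all free products of two non-trivial
    groups except $\mathbb Z_2*\mathbb Z_2$, and the mapping class groups of
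    closed surfaces of positive genus. The $k$-regular tree, $k\geq3$, is a
    Cayley graph of the free product of $k$ copies of $\mathbb Z_2$.
  \item We use $(A_1)$ only through Proposition~\ref{prop:product}. Our
    results do not cover the Euclidean lattices, for which
    \cite{VojtaHoyos2015} predict different exponents. We leave open whether
    they hold on every nonamenable group.
  \end{enumerate}
\end{remark}

\begin{proposition}\label{prop:Lambda}
  For $\kappa>0$ and $\theta\in\R$, the limit
  \[
    \Lambda(\theta)=\Lambda_\kappa(\theta)
    :=\lim_{t\to\infty}\tfrac1t\log\E_\kappa[e^{\theta L_t}]
  \]
  exists in $\R$. The function $\Lambda$ is convex and differentiable with
  $\Lambda'(0)<\Lambda'(1)$. The \emph{growth rate}
  $r(\kappa):=\Lambda_\kappa'(0)$ is continuously differentiable with
  $r'<0$, and it has a unique zero $\kappa_c\in(0,\infty)$.
\end{proposition}

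\subsection{Extinction and Survival}

We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$, and
$f\sim g$ if $f/g\to1$. Let $\varphi(x):=x/(1-e^{-x})$ with $\varphi(0):=1$.

\begin{theorem}[The five regimes]\label{thm:regimes}
  Let $\kappa>0$. Then, for $t\geq1$,
  \begin{align}\label{eq:spitzer}
    \Pw(Z_t>0)\asymp\tfrac1t\,\E[\varphi(L_t)].
  \end{align}
  Moreover, with $\Lambda_*:=\min_{0\leq\theta\leq1}\Lambda(\theta)$,
  \begin{enumerate}
  \item if $\Lambda'(1)<0$, then $\Pw(Z_t>0)\asymp e^{t\Lambda_*}$;
  \item if $\Lambda'(1)=0$, then $\Pw(Z_t>0)\asymp t^{-1/2}e^{t\Lambda_*}$;
  \item if $\Lambda'(0)<0<\Lambda'(1)$, then
    $\Pw(Z_t>0)\asymp t^{-3/2}e^{t\Lambda_*}$;
  \item if $\Lambda'(0)=0$, i.e.\ $\kappa=\kappa_c$, then
    $\Pw(Z_t>0)\asymp t^{-1/2}$;
  \item if $\Lambda'(0)>0$, i.e.\ $\kappa<\kappa_c$, then
    $\Pw(Z_t>0\text{ for all }t)>0$.
  \end{enumerate}
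  Each of the five cases occurs for some $\kappa$.
\end{theorem}

\begin{remark}\
  \begin{enumerate}
  \item Without competition one has
    $\Lambda(\theta)=\theta(b-d)-\kappa(1-p^\theta)$, and $-\Lambda_*$ is
    the decay rate found by \cite{HP2020}. Their phase transition is the
    point at which the minimiser leaves $\theta=1$.
  \item For $\kappa$ slightly above $\kappa_c$ we have $\Lambda(1)>0$, by
    \eqref{eq:Lambda-bounds}. There the process dies out exponentially fast
    while $\E[Z_t]$ grows exponentially. This cannot happen without
    disasters \citep{AizenmanJung2007}.
  \end{enumerate}
\end{remark}

\subsection{Critical Behaviour}

Let $\eta:=-r'(\kappa_c)$ and
$\sigma^2:=\lim_{t\to\infty}\frac1t\operatorname{Var}_{\kappa_c}[L_t]$, which
exists in $(0,\infty)$ by Lemma~\ref{lem:moments}. By $\cN$ we denote a
standard normal variable.

\begin{theorem}[Exact critical asymptotics]\label{thm:critical}
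  There is a constant $a\in(0,\infty)$ with the following properties.
  \begin{enumerate}
  \item For every $x\in\R$,
    \[
      \lim_{t\to\infty}\sqrt t\;\Pw_{\kappa_c-x/\sqrt t}(Z_t>0)
      =a\,\E[(\eta x+\sigma\cN)^+].
    \]
    In particular, $\Pw_{\kappa_c}(Z_t>0)\sim a\sigma/\sqrt{2\pi t}$.
  \item As $\kappa\uparrow\kappa_c$,
    \[
      \Pw_\kappa(Z_t>0\text{ for all }t)\sim a\eta\,(\kappa_c-\kappa).
    \]
  \item As $\kappa\downarrow\kappa_c$,
    \[
      \lim_{t\to\infty}-\tfrac1t\log\Pw_\kappa(Z_t>0)
      \sim\frac{\eta^2}{2\sigma^2}(\kappa-\kappa_c)^2.
    \]
  \end{enumerate}
\end{theorem}

\begin{theorem}[Infinite noise]\label{thm:noise}\
  \begin{enumerate}
  \item If $\kappa=\kappa_c$, then $-\log u_t/(\sigma\sqrt t)$ converges in
    law to $|\cN|$.
  \item If $\kappa=\kappa_c$, then for every $y\geq0$
    \[
      \lim_{t\to\infty}\Pw\big(\log Z_t>y\sigma\sqrt t\ \big|\ Z_t>0\big)
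      =e^{-y^2/2}.
    \]
  \item If $0<\kappa<\kappa_c$, there is a unique $\alpha=\alpha(\kappa)>0$
    with $\Lambda(-\alpha)=0$, and
    \[
      \Pw(u_\infty\leq x)\asymp x^\alpha\qquad\text{for }0<x\leq1.
    \]
    As $\kappa\uparrow\kappa_c$, we have
    $\alpha(\kappa)\sim2\eta(\kappa_c-\kappa)/\sigma^2$.
  \end{enumerate}
\end{theorem}

\begin{remark}\
  \begin{enumerate}
  \item In the usual notation, Theorem~\ref{thm:critical} gives the
    exponents $\delta=\frac12$, $\beta=1$ and $\nu_\parallel=2$ of
    \citet[Eq.~(4)]{VojtaHoyos2015}. They hold even if $p$ is close to $1$
    or $\kappa_c$ is close to $0$, that is, for arbitrarily weak disorder.
  \item The amplitudes $K_1=a\sigma/\sqrt{2\pi}$, $K_2=a\eta$ and
    $K_3=\eta^2/(2\sigma^2)$ depend on the graph and the parameters, but
    they always satisfy $K_2^2=4\pi K_1^2K_3$.
  \item By duality, $u_t$ has the same law as the density at time $t$ of the
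    process started from the fully occupied graph. Thus
    Theorem~\ref{thm:noise}.\emph1 is the unbounded broadening of the
    logarithmic density that gives the critical point its name, and
    Theorem~\ref{thm:noise}.\emph3 is the temporal Griffiths singularity.
  \end{enumerate}
\end{remark}

\section{The Process Given the Disaster Times}\label{S:quenched}

In this section $\omega\subset(0,\infty)$ is an arbitrary locally finite set,
called the environment. The constants $c,C\in(0,\infty)$ may change from
line to line, but depend neither on $\omega$ nor on times or initial sets.
Let $\ell:=\log\frac1p$, $D(s,t):=|\omega\cap(s,t]|$ and $D_t:=D(0,t)$.

\subsection{Duality and the Conditional Mean}

We use the graphical construction \citep[see][]{Liggett1999}. Arrows from
each vertex to each of its neighbours appear at rate $b/|S|$, and death marks
appear on each vertex at rate $d$. At each time in $\omega$, every vertex
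independently receives a death mark with probability $1-p$. We write
$(x,s)\to(y,t)$ if a path along time lines and arrows leads from $(x,s)$ to
$(y,t)$ without meeting a mark during $(s,t]$. Let $\xi^A_{s,t}$ be the set
of all $y$ with $(x,s)\to(y,t)$ for some $x\in A$, and put
\begin{gather*}
  N(A;s,t):=E_\omega|\xi^A_{s,t}|,\qquad N(s,t):=N(\{o\};s,t),\qquad
  L(s,t):=\log N(s,t),\\
  u(s,t):=P_\omega(\xi^{\{o\}}_{s,t}\neq\emptyset),\qquad
  \rho(s,t):=P_\omega(o\in\xi^G_{s,t}).
\end{gather*}
These quantities depend only on $\omega\cap(s,t]$, and $L_t=L(0,t)$,
$u_t=u(0,t)$. Between disasters the logarithmic derivative of
$t\mapsto N(s,t)$ lies in $[-d,b]$, and a disaster multiplies the mean by
$p$. Hence, for $s\leq v\leq t$,
\begin{align}\label{eq:increments}
  -d(t-v)\leq L(s,t)-L(s,v)+\ell D(v,t)\leq b(t-v).
\end{align}

By translation invariance, $N(s,t)=\sum_xP_\omega((x,s)\to(o,t))$. Therefore
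\begin{align}\label{eq:rho}
  \rho(s,t)\leq1\wedge N(s,t),\qquad\text{and}\qquad
  \rho(s,t)\leq\rho(v,t)\quad\text{for }s\leq v\leq t.
\end{align}
Now reflect $[0,t]$ and reverse all arrows. For end points outside $\omega$,
this turns $L(v,w)$ into $L(t-w,t-v)$ and exchanges $u(0,t)$ and $\rho(0,t)$.
We refer to this as \emph{time reversal}. For Poisson $\omega$ it gives the
duality
\begin{align}\label{eq:duality}
  \Pw(Z_t>0)=\E[\rho(0,t)].
\end{align}
The density $t\mapsto\rho(0,t)$ is multiplied by $p$ at each disaster. It
takes the place of the $p$-jump process of \cite{HP2020}, but does not follow
a closed equation between the jumps.

\begin{lemma}\label{lem:additive}
  There is $K<\infty$ such that for all $\omega$, all finite $A$ and all
  $s\leq v\leq t$,
  \begin{gather}
    e^{-K}|A|\,N(s,t)\leq N(A;s,t)\leq|A|\,N(s,t),\label{eq:sets}\\
    L(s,v)+L(v,t)-K\leq L(s,t)\leq L(s,v)+L(v,t).\label{eq:additive}
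  \end{gather}
\end{lemma}
\begin{proof}
  Since $N(s,t)=E_\omega[N(\xi^{\{o\}}_{s,v};v,t)]$, each bound in
  \eqref{eq:additive} follows from the corresponding bound in
  \eqref{eq:sets}. The upper bound in \eqref{eq:sets} is a union bound. If
  $t-s\leq1$, the lower bound follows from
  $N(A;s,t)\geq|A|e^{-d}p^{D(s,t)}$ and $N(s,t)\leq e^bp^{D(s,t)}$.

  Let $t-s>1$, $n:=D(s,s+1)$ and $f(x):=P_\omega((o,s+1)\to(x,t))$. Take the
  finite set $F$ from Proposition~\ref{prop:product}. For $g\in F$, with
  probability at least $c$ the arrows contain a path from $(x,s)$ to
  $(xg,s+1)$. Given the arrows, one such path is free of marks with
  probability $e^{-d}p^n$. Thus
  \[
    P_\omega(z\in\xi^A_{s,t})\geq cp^n\max_{x\in A,\,g\in F}f((xg)^{-1}z).
  \]
  The maximum exceeds $y>0$ exactly if $z\in AFB_y$, where $B_y:=\{f>y\}$.
  Summing over $z$ and using Proposition~\ref{prop:product}, we get
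  \[
    N(A;s,t)\geq cp^n\int_0^\infty|AFB_y|\,dy
    \geq cp^n|A|\int_0^\infty|B_y|\,dy=cp^n|A|\,N(s+1,t).
  \]
  On the other hand, $N(s,t)\leq N(s,s+1)N(s+1,t)\leq e^bp^nN(s+1,t)$. The
  factor $p^n$ cancels, and the claim follows.
\end{proof}

\noindent
Let $\ell_0:=(1-p)^{\exp(K)}$. We write $A_q$ for the random subset of $A$
which retains each point independently with probability $q$.

\begin{lemma}[The effect of one disaster]\label{lem:thinning}\
  \begin{enumerate}
  \item Let $A\neq\emptyset$ be finite and $m(q):=E[N(A_q;s,t)]/N(A;s,t)$.
    Then $p\leq m(p)\leq1-\ell_0$, and $m'(q)\geq\ell_0$ for $q\leq p$.
  \item Adding a point $v\in(s,t]\setminus\omega$ to $\omega$ decreases
    $L(s,t)$ by an amount in $[\ell_0,\ell]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $V_z$ be the number of $x\in A$ with $(x,s)\to(z,t)$. Then
  $\nu(j):=\sum_zP_\omega(V_z=j)/N(A;s,t)$, $j\geq1$, is a probability
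  distribution. Its mean is $|A|N(s,t)/N(A;s,t)\leq e^K$, so
  $\sum_j\nu(j)(1-p)^j\geq\ell_0$ by Jensen's inequality. Since
  $m(q)=1-\sum_j\nu(j)(1-q)^j$, this proves \emph1. For \emph2., apply
  \emph1.\ on the interval $(v,t]$ with $A=\xi^{\{o\}}_{s,v}$ and take
  expectations.
\end{proof}

\subsection{Bounds on the Survival Probability}

The next two lemmas replace the generating function bounds of
\cite{Agresti1975}.

\begin{lemma}\label{lem:lower}
  For every finite $A\neq\emptyset$ and $t\geq0$,
  \[
    \frac{|A|}{|A|+C\int_0^{t+1}e^{-L_v}dv}
    \leq P_\omega(\xi^A_{0,t}\neq\emptyset)
    \leq|A|\exp\Big(\inf_{v\leq t}L_v\Big).
  \]
  In particular, $u_t\geq c\big/\int_0^{t+1}e^{-L_v}dv$.
\end{lemma}
\begin{proof}
  The upper bound is Markov's inequality at time $v$. For the lower bound,
  consider the square integrable, purely discontinuous martingale
  $v\mapsto N(\xi^A_{0,v};v,t)$, which ends in $|\xi^A_{0,t}|$. Adding or
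  removing one point changes $N(\,\cdot\,;v,t)$ by at most $N(v,t)$. Births
  and deaths occur at rate at most $(b+d)|\xi^A_{0,v}|$. By the Efron--Stein
  inequality, the jump at $v\in\omega$ has conditional variance at most
  $p(1-p)|\xi^A_{0,v-}|N(v,t)^2$. With $N(v,t)\leq e^KN(0,t)e^{-L_v}$ we
  obtain
  \[
    \operatorname{Var}_\omega|\xi^A_{0,t}|
    \leq e^{2K}|A|\,N(0,t)^2\Big((b+d)\int_0^te^{-L_v}dv
      +\sum_{v\in\omega\cap(0,t]}(1-p)e^{-L_v}\Big).
  \]
  The last sum is the sum of the jumps of $v\mapsto e^{-L_v}$. By
  \eqref{eq:increments} it is at most $e^{-L_t}+b\int_0^te^{-L_v}dv$, and
  $e^{-L_t}\leq e^b\int_t^{t+1}e^{-L_v}dv$. Now use \eqref{eq:sets} and the
  second moment method. The last claim follows since
  $\int_0^1e^{-L_v}dv\geq e^{-b}$.
\end{proof}

\begin{lemma}\label{lem:upper}
  For every $t\geq0$,
  \[
    u_t\leq C\Big(1+\sum_{v\in\omega\cap(0,t]}e^{-L_v}\Big)^{-1}.
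  \]
\end{lemma}
\begin{proof}
  Let $v_1<\dots<v_n$ be the points of $\omega\cap(0,t]$ and $v_0:=0$. We may
  assume $n\geq1$. Put
  \[
    g_k(A):=\frac{N(A;v_k,t)}{N(0,t)},\qquad \gamma_k:=g_k(\{o\}),\qquad
    U_k(A):=P_\omega(\xi^A_{v_k,t}\neq\emptyset).
  \]
  Then $\gamma_k\geq e^{-L_{v_k}}$,
  $e^{-K}\gamma_k|A|\leq g_k(A)\leq\gamma_k|A|$ and
  $g_{k-1}(A)=E_\omega[g_k(\xi^A_{v_{k-1},v_k})]$.

  We first show that there is $c_1>0$ such that, for
  $0<\lambda\leq1/\gamma_k$ and all finite $A$,
  \begin{align}\label{eq:laplace}
    \log E[e^{-\lambda g_k(A_p)}]
    \geq-\lambda(1-c_1\lambda\gamma_k)E[g_k(A_p)].
  \end{align}
  For $0\leq\varepsilon\leq p$, the relative entropy of the law of
  $A_{p-\varepsilon}$ with respect to that of $A_p$ is at most
  $|A|\varepsilon^2/(p(1-p))$. By the entropy inequality and
  Lemma~\ref{lem:thinning}.\emph1, the left side of \eqref{eq:laplace} is at
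  least
  \[
    -\lambda E[g_k(A_p)]
    +|A|\Big(\varepsilon\ell_0e^{-K}\lambda\gamma_k
      -\frac{\varepsilon^2}{p(1-p)}\Big).
  \]
  For $\varepsilon=\frac12p(1-p)\ell_0e^{-K}\lambda\gamma_k$, the second term
  equals $c_1\lambda^2\gamma_k^2|A|$ with a constant $c_1>0$. As
  $\gamma_k|A|\geq E[g_k(A_p)]$, this gives \eqref{eq:laplace}.

  Let $y_k:=c_1\sum_{i>k}\gamma_i$ and $C_1:=(1-\exp(-e^{-K}))^{-1}$. We
  claim that
  \begin{align}\label{eq:induction}
    U_k(A)\leq C_1\big(1-e^{-g_k(A)/y_k}\big)
    \qquad\text{for all finite }A\neq\emptyset.
  \end{align}
  For $k=n$ the right side is read as $C_1$, and the claim is trivial.
  Suppose it holds for some $k\geq1$. By the choice of $C_1$, it remains true
  with $y:=y_k\vee\gamma_k$ in place of $y_k$. For $\lambda=1/y$ we have
  \[
    \lambda(1-c_1\lambda\gamma_k)\leq\frac1{y+c_1\gamma_k}
    \leq\frac1{y_{k-1}}.
  \]
  In $U_{k-1}(A)=E_\omega[U_k(\xi^A_{v_{k-1},v_k})]$, condition on the state
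  just before $v_k$ and apply \eqref{eq:laplace}. Averaging over this state
  with Jensen's inequality yields \eqref{eq:induction} for $k-1$. Finally,
  $g_0(\{o\})=1$, so $u_t\leq1\wedge(C_1/y_0)$.
\end{proof}

\section{Fluctuations of the Conditional Mean}\label{S:mean}

From now on $\omega$ is a Poisson process of rate $\kappa$ with filtration
$(\cF_t)$, and constants may depend on $\kappa$. By \eqref{eq:additive} and
Fekete's lemma, applied in both directions, the limits $\Lambda(\theta)$ and
$r(\kappa):=\lim_t\E[L_t]/t$ exist for $\kappa\geq0$, and
\begin{align}\label{eq:fekete}
  0\leq\E[L_t]-r(\kappa)t\leq K,\qquad
  \big|\log\E[e^{\theta L_t}]-t\Lambda(\theta)\big|\leq|\theta|K.
\end{align}
In particular, $\Lambda$ is convex, and $r(\kappa)$ and
$\Lambda_\kappa(\theta)$ are continuous in $\kappa$. That
$r(\kappa)=\Lambda'(0)$ will follow from \eqref{eq:Lambda-bounds}.

We also have $r(0)>0$. Indeed, without disasters $Z_t\to\infty$ almost surely
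on the event of survival. So $\E_0[Z_t]$ is unbounded by $(A_2)$, whereas
$r(0)\leq0$ would give $\E_0[Z_t]\leq e^K$.

\subsection{Preparation: Gaussian Fluctuations}

\begin{lemma}\label{lem:moments}
  Let $\kappa>0$ and $\psi(x):=e^x-1-x$. For all $\theta\in\R$,
  \begin{gather}
    t\kappa\psi(-\theta\ell_0)\leq\log\E[e^{\theta(L_t-\E[L_t])}]
    \leq t\kappa\psi(-\theta\ell),\label{eq:mgf}\\
    \kappa\psi(-\theta\ell_0)\leq\Lambda(\theta)-\theta r(\kappa)
    \leq\kappa\psi(-\theta\ell).\label{eq:Lambda-bounds}
  \end{gather}
  On $(0,\infty)$, the function $r$ is continuously differentiable with
  $-\ell\leq r'\leq-\ell_0$, and $\frac1t\operatorname{Var}_\kappa[L_t]$
  converges locally uniformly to a continuous positive function of $\kappa$.
\end{lemma}
\begin{proof}
  By the Clark--Ocone formula \citep{LastPenrose2011}, a square integrable
  functional of $\omega$ equals its mean plus a compensated Poisson integral.
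  The integrand at time $v$ is the conditional expectation, given the past,
  of the change caused by adding a point at $v$. With
  Lemma~\ref{lem:thinning}.\emph2,
  \[
    L_t-\E[L_t]=-\int_0^tH_v\,(dD_v-\kappa\,dv),\qquad
    \ell_0\leq H_v\leq\ell,
  \]
  where $H$ is predictable. The stochastic exponential
  $\exp(\theta(L_t-\E[L_t])-\kappa\int_0^t\psi(-\theta H_v)dv)$ has mean $1$.
  This gives \eqref{eq:mgf} and hence \eqref{eq:Lambda-bounds}. We also get
  \[
    \kappa\ell_0^2t\leq\operatorname{Var}[L_t]\leq\kappa\ell^2t,\qquad
    \tfrac\partial{\partial\kappa}\E_\kappa[L_t]
    =\tfrac1\kappa\operatorname{Cov}[L_t,D_t]\in[-\ell t,-\ell_0t].
  \]
  Let $f(t)$ be $\operatorname{Var}[L_t]$ or $\operatorname{Cov}[L_t,D_t]$.
  By \eqref{eq:additive}, independence and the Cauchy--Schwarz inequality,
  $|f(s+t)-f(s)-f(t)|\leq C\sqrt{s+t}$ for $s,t\geq1$, locally uniformly in
  $\kappa$. So $\bar f(t):=\lim_k2^{-k}f(2^kt)$ exists, and
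  $|\bar f(t)-f(t)|\leq C\sqrt t$ for $t\geq1$. The function $\bar f$ is
  additive and locally bounded, hence linear. Thus $f(t)/t$, which is
  continuous in $\kappa$, converges locally uniformly. The remaining claims
  follow.
\end{proof}

\noindent
Let $W^\mu$ denote a Brownian motion started in $0$, with drift $\mu$ and
variance $\sigma^2$ per unit time.

\begin{lemma}\label{lem:donsker}
  Let $\kappa_n\to\kappa_c$ and $t_n\to\infty$. Under $\Pw_{\kappa_n}$, the
  process $\big((L_{vt_n}-r(\kappa_n)vt_n)/\sqrt{t_n}\big)_{v\geq0}$
  converges in law to $W^0$, uniformly on compact time intervals. Moreover,
  as $(\kappa,\theta)\to(\kappa_c,0)$,
  \begin{align}\label{eq:expansion}
    \Lambda_\kappa(\theta)
    =\theta r(\kappa)+\big(\tfrac12\sigma^2+o(1)\big)\theta^2.
  \end{align}
\end{lemma}
\begin{proof}
  Write $t=t_n$, $h=t^{2/3}$ and $Y(v,w):=L(v,w)-r(\kappa_n)(w-v)$. The
  variables $Y(kh,(k+1)h)$ are iid. They have mean in $[0,K]$, variance
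  $(\sigma^2+o(1))h$ and, by \eqref{eq:mgf}, fourth moment $O(h^2)$. So
  Donsker's theorem for triangular arrays applies to their centred partial
  sums. By \eqref{eq:additive}, the $k$th centred sum differs from $Y(0,kh)$
  by at most $Kk$, which is $O(t^{1/3})$ for $kh=O(t)$.

  For integers $j\leq h+1$, \eqref{eq:mgf} with $\theta=\pm h^{-1/2}$ gives
  \[
    \Pw\big(|Y(kh,kh+j)|>\varepsilon\sqrt t\big)
    \leq Ce^{-\varepsilon t^{1/6}}.
  \]
  By a union bound, the oscillations within the blocks are negligible. Here
  non-integer times are covered by the following consequence of
  \eqref{eq:increments}:
  \begin{align}\label{eq:sandwich}
    L_j-b\leq L_v\leq L_{j-1}+b\qquad\text{for }j-1\leq v\leq j.
  \end{align}

  For \eqref{eq:expansion}, take $t=\theta^{-2}$. By \eqref{eq:fekete},
  $\theta^{-2}(\Lambda(\theta)-\theta r)=\log\E[e^{\theta Y(0,t)}]+O(\theta)$.
  This tends to $\sigma^2/2$, since \eqref{eq:mgf} provides uniform
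  integrability.
\end{proof}

\subsection{Preparation: Tilted Environments}

Fix $\kappa>0$ and $\theta\in\R$, and let constants depend on both. Define
\[
  d\Q_t:=\frac{e^{\theta L_t}}{\E[e^{\theta L_t}]}\,d\Pw\qquad\text{on }\cF_t,
\]
and write $\Q_t[\,\cdot\,]$ for the expectation. This law is invariant under
time reversal. By \eqref{eq:additive} and \eqref{eq:fekete} it has the
following property.
\begin{itemize}
\item[$(Q)$] Let $T\leq t$ be a stopping time. On $\cF_T$, the density of
  $\Q_t$ is $e^{\theta L_T-T\Lambda(\theta)}$ up to a factor in $[c,C]$.
  Given $\cF_T$, the law of the environment on $(T,t]$, shifted by $-T$, has
  a density in $[c,C]$ with respect to $\Q_{t-T}$.
\end{itemize}
So, up to constant factors, a subinterval of length $s$ has law $\Q_s$, and
two disjoint subintervals are independent. We have no rate of decay for the
correlations under $\Q_t$. The next two lemmas show that $L$ is diffusive
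nevertheless, by a rough form of the Wiener--Hopf factorisation. The use of
exponential sums in the first one follows an idea of \cite{Molchan1999}.

\begin{lemma}\label{lem:diffusive}
  $\Lambda$ is differentiable at $\theta$, and for $t\geq1$
  \[
    \Q_t\Big[\sup_{v\leq t}|L_v-\Lambda'(\theta)v|\Big]\leq C\sqrt t.
  \]
\end{lemma}
\begin{proof}
  By \eqref{eq:sandwich} and $(Q)$, it suffices to consider integer times.
  From $(Q)$ and \eqref{eq:additive} we get
  $\Q_n[\max_{j\leq n}|L_j|]\leq C_1n$. For $|\mu|\leq3C_1$, let
  $Y(j,k):=L(j,k)-\mu(k-j)$, $Y_k:=Y(0,k)$ and
  \[
    V^\pm_k:=\sum_{j=0}^ke^{\pm Y(j,k)}\geq1,\qquad
    g_k^\pm:=\Q_k[1/V_k^\pm].
  \]
  The constants below are uniform in $\mu$. Using $\log(1+x)\leq x$ and
  \eqref{eq:additive},
  \[
    \max_{j\leq n}(\mp Y_j)\leq\log\sum_{j=0}^ne^{\mp Y_j}
    \leq\sum_{k=1}^n\frac{e^{\mp Y_k}}{\sum_{j<k}e^{\mp Y_j}}
    \leq C\sum_{k=1}^n\frac{e^{\mp Y(k-1,k)}}{V^\pm_{k-1}}.
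  \]
  Hence $\Q_n[\max_{j\leq n}(\mp Y_j)]\leq C\sum_{k<n}g_k^\pm$ by $(Q)$. On
  the other hand, since $x+y\leq2xy$ for $x,y\geq1$, we have for every $m$
  \[
    1=\sum_{k=0}^m\frac1{\sum_{j=0}^me^{Y_k-Y_j}}
    \geq c\sum_{k=0}^m\frac1{V_k^+}\cdot\frac1{\sum_{j=k}^me^{-Y(k,j)}}.
  \]
  The two factors depend on $(0,k]$ and on $(k,m]$. So $(Q)$ and time
  reversal give $\sum_{k=0}^mg_k^+g_{m-k}^-\leq C$. Summing over $m\leq2n$,
  we arrive at
  \[
    \Q_n\Big[\max_{j\leq n}Y_j\Big]\cdot\Q_n\Big[\max_{j\leq n}(-Y_j)\Big]
    \leq Cn.
  \]
  The difference of these two expectations is continuous in $\mu$ and has
  opposite signs at $\mu=\pm3C_1$. At a zero $\mu_n$ we obtain
  \begin{align}\label{eq:mun}
    \Q_n\Big[\max_{j\leq n}|L_j-\mu_nj|\Big]\leq C\sqrt n.
  \end{align}
  For $n\leq m\leq2n$, compare these bounds at $j=n$. By $(Q)$ this gives
  $|\mu_m-\mu_n|\leq C/\sqrt n$. So $\mu_n$ has a limit $\mu_\infty$ with
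  $|\mu_n-\mu_\infty|\leq C/\sqrt n$, and \eqref{eq:mun} holds with
  $\mu_\infty$ in place of $\mu_n$.

  It remains to identify $\mu_\infty$. For $y\in\R$ and $n\geq|y|$,
  \eqref{eq:fekete} yields
  \[
    \Big|n\big(\Lambda(\theta+\tfrac yn)-\Lambda(\theta)\big)
    -\log\Q_n[e^{yL_n/n}]\Big|\leq(2|\theta|+1)K.
  \]
  The first term is bounded in $n$ for every $y$, so $e^{yL_n/n}$ is
  uniformly integrable and the logarithm tends to $y\mu_\infty$. Divide by
  $|y|$ and let $y\to\pm\infty$. It follows that both one-sided derivatives
  of $\Lambda$ at $\theta$ equal $\mu_\infty$.
\end{proof}

\begin{lemma}\label{lem:spread}
  If $\Lambda'(\theta)=0$, then $\Q_t(L_t\geq\sqrt t)\geq c$ and
  $\Q_t(L_t\leq-\sqrt t)\geq c$ for all large $t$.
\end{lemma}
\begin{proof}
  Let $M_t^\pm:=\sup_{v\leq t}(\pm L_v)$. For integers $k$, consider the
  events
  \[
    E_k^+:=\{L(j,k)\geq0\text{ for }j=0,\dots,k\},\qquad
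    E_k^-:=\{L(j,k)\leq K\text{ for }j=0,\dots,k\},
  \]
  and let $f_k^\pm:=\Q_k(E_k^\pm)$. If $L_k$ is minimal among
  $L_0,\dots,L_m$, then $E_k^-$ occurs and $L(k,j)\geq0$ for $k\leq j\leq m$.
  By $(Q)$ and time reversal, $\sum_{k=0}^mf_k^-f_{m-k}^+\geq c$. Summing
  over $m\leq n$ gives
  \begin{align}\label{eq:WH}
    \sum_{k\leq n}f_k^+\cdot\sum_{k\leq n}f_k^-\geq cn.
  \end{align}
  Since $r(0)>0$, there is an integer $h$ such that $L_h\geq2K+1$ if $D_h=0$.
  Also, $L_h\leq-2K-1$ if $D_h$ is large. So
  $E_k^\pm\cap\{\pm L(k,k+h)\geq2K+1\}$ has $\Q_{n+h}$-probability at least
  $cf_k^\pm$ for $k\leq n$. On this event, the running maximum of $\pm L$
  over integer times increases by at least $1$ between $k$ and $k+h$.
  Therefore
  \[
    \sum_{k\leq n}f_k^\pm\leq C\,\Q_{n+h}[M_{n+h}^\pm].
  \]
  Both expectations are at most $C\sqrt n$ by Lemma~\ref{lem:diffusive}. With
  \eqref{eq:WH} we conclude that $\Q_t[M_t^\pm]\geq c\sqrt t$ for large $t$.

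  Applying $(Q)$ at the first passage time of $\pm L$ over $x$, we get
  \[
    \Q_t(M_t^\pm>x+y+K+\ell)\leq C\,\Q_t(M_t^\pm>x)\,\Q_t(M_t^\pm>y).
  \]
  Together with Lemma~\ref{lem:diffusive}, this shows that $M_t^\pm/\sqrt t$
  has exponential tails, uniformly in $t\geq1$. By the Paley--Zygmund
  inequality, $\Q_t(M_t^\pm>c_1\sqrt t)\geq c_1$ for some $c_1>0$ and all
  large $t$.

  For fixed $k$, use this bound $k$ times in succession with $t/k$ in place
  of $t$, restarting at each passage time. With probability at least $c^k$,
  the process $\pm L$ reaches $c_1\sqrt{kt}-kK$ at some stopping time
  $T\leq t$. By $(Q)$ and Lemma~\ref{lem:diffusive}, we then have
  $|L(T,t)|\leq C_2\sqrt t$ with conditional probability at least $\frac12$,
  where $C_2$ does not depend on $k$. It remains to choose $k$ with
  $c_1\sqrt k>C_2+1$.
\end{proof}

\begin{lemma}[Local estimates]\label{lem:local}
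  Let $\Lambda'(\theta)=0$ and $K':=K+\ell+1$. Then, for all large $t$,
  \[
    \sup_{k\in\mathbb Z}\Q_t(k\leq L_t<k+1)\leq\frac C{\sqrt t},\qquad
    \Q_t(|L_t|\leq K')\geq\frac c{\sqrt t}.
  \]
\end{lemma}
\begin{proof}
  Write $\pi_k:=\Q_t(k\leq L_t<k+1)$ and $\bar\pi_k:=\Q_t(|L_t-k|\leq K')$.
  Let $\omega,\omega'$ be independent with law $\Q_t$, with associated
  processes $L,L'$. For an integer $j\geq0$, let $T_j$ be the first time at
  which $L-L'\geq j$. At this time the difference lies in $[j,j+\ell]$. On
  $\{T_j\leq t\}$, let $\omega^j$ agree with $\omega'$ on $(0,T_j]$ and with
  $\omega$ on $(T_j,t]$. By \eqref{eq:additive},
  \[
    |L_t(\omega^j)-(L_t-j)|\leq K+\ell.
  \]
  Exchanging the two environments after $T_j$ preserves $\Pw\otimes\Pw$ and
  changes $L_t+L_t'$ by at most $2K$. So the law of $\omega^j$ on
  $\{T_j\leq t\}$ is bounded by $C\Q_t$.

  Let $k\geq0$ and $0\leq j\leq k+\sqrt t$. On the event
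  $\{k\leq L_t<k+1,\ L'_t\leq-\sqrt t\}$ we have $T_j\leq t$. This event has
  probability at least $c\pi_k$ by Lemma~\ref{lem:spread}, and thus
  \begin{align}\label{eq:switch}
    \pi_k\leq C\bar\pi_{k-j}.
  \end{align}
  Summing over $0\leq j\leq\sqrt t$ gives $\pi_k\leq C/\sqrt t$. For $k<0$,
  argue in the same way with the passage times of $L'-L$ and the event
  $\{L_t'\geq\sqrt t\}$.

  By Lemmas~\ref{lem:diffusive} and \ref{lem:spread}, there is $R$ with
  $\Q_t(0\leq L_t\leq R\sqrt t)\geq c$. The lower bound follows by taking
  $j=k$ in \eqref{eq:switch} and summing over $0\leq k\leq R\sqrt t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lambda}]
  Existence and convexity of $\Lambda$ were noted with \eqref{eq:fekete}, and
  differentiability is part of Lemma~\ref{lem:diffusive}. By
  \eqref{eq:Lambda-bounds}, $\Lambda'(0)=r(\kappa)$ and
  $\Lambda'(1)\geq\Lambda(1)>r(\kappa)$. The statements on $r$ follow from
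  Lemma~\ref{lem:moments}, since $r$ is continuous at $0$ and $r(0)>0$.
\end{proof}

\section{Survival Probabilities}\label{S:proofs}

\subsection{Proof of Theorem~\ref{thm:regimes}}

\begin{proof}
  We derive \eqref{eq:spitzer} by averaging over cyclic shifts, in the spirit
  of \cite{Spitzer1956}. The function $\varphi$ enters through the identity
  \begin{align}\label{eq:phi}
    \int_0^R\frac{dy}{R-y+e^{-x}y}=\varphi(x),\qquad R>0.
  \end{align}
  It is increasing and satisfies $\varphi(x)=e^x\varphi(-x)$ and
  $x^+\leq\varphi(x)\leq1+x^+$.

  Extend $\omega\cap(0,t]$ periodically to an environment $\tilde\omega$, and
  mark the quantities belonging to $\tilde\omega$ by a tilde. For fixed $v$,
  the restriction of $\tilde\omega$ to $(v,v+t]$ is again a Poisson process.
  Let $m$ be either Lebesgue measure or the counting measure on
  $\tilde\omega$, and let $R(v):=\int_{(0,v]}e^{-L_w}m(dw)$. For $0<v\leq t$,
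  \eqref{eq:additive} shows that
  \begin{align}\label{eq:cyclic}
    e^{-K}\leq
    \frac{\int_{(v,v+t]}e^{-\tilde L(v,w)}m(dw)}
         {e^{L_v}\big(R(t)-R(v)+e^{-L_t}R(v)\big)}\leq e^K.
  \end{align}

  For the lower bound, let $m$ be Lebesgue measure. Then
  \begin{align*}
    t\,\E\Big[\Big(\int_0^te^{-L_w}dw\Big)^{-1}\Big]
    &=\E\Big[\int_0^t\Big(\int_v^{v+t}e^{-\tilde L(v,w)}dw\Big)^{-1}dv\Big]\\
    &\geq e^{-K}\E\Big[\int_0^t\frac{dR(v)}{R(t)-R(v)+e^{-L_t}R(v)}\Big]
     =e^{-K}\E[\varphi(L_t)].
  \end{align*}
  With $t+1$ in place of $t$, this and Lemma~\ref{lem:lower} give
  $\Pw(Z_t>0)\geq c\,\E[\varphi(L_{t+1})]/t$. If $D(t,t+1)=0$, then
  $\varphi(L_{t+1})\geq\varphi(L_t-d)\geq e^{-d}\varphi(L_t)$. So the lower
  bound in \eqref{eq:spitzer} follows.

  For the upper bound, let $m$ be the counting measure. Adding a point $v$ to
  $\omega$ changes $\tilde\omega\cap(v,v+t]$ only by a disaster at time
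  $v+t$, which multiplies $\tilde u(v,v+t)$ by at least $p$. So the Mecke
  formula gives
  \[
    p\kappa t\,\Pw(Z_t>0)
    \leq\E\Big[\sum_{v\in\omega\cap(0,t]}\tilde u(v,v+t)\Big].
  \]
  For $v\in\omega\cap(0,t]$ we have $R(v)-R(v-)=e^{-L_v}$. By
  Lemma~\ref{lem:upper} and \eqref{eq:cyclic},
  \[
    \tilde u(v,v+t)\leq C\,\frac{R(v)-R(v-)}{R(t)-R(v-)+e^{-L_t}R(v)}
    \leq C\int_{R(v-)}^{R(v)}\frac{dy}{R(t)-y+e^{-L_t}y}.
  \]
  By \eqref{eq:phi}, the sum over $v$ is at most $C\varphi(L_t)$. This proves
  \eqref{eq:spitzer}.

  \emph{1.} and \emph{2.} Here $\Lambda_*=\Lambda(1)$. Tilting with
  $\theta=1$ gives
  $\E[\varphi(L_t)]\asymp e^{t\Lambda_*}\Q_t[\varphi(-L_t)]$. If
  $\Lambda'(1)<0$, the last expectation is of order $t$ by
  Lemma~\ref{lem:diffusive}. If $\Lambda'(1)=0$, it is of order $\sqrt t$ by
  Lemmas~\ref{lem:diffusive} and \ref{lem:spread}.

  \emph{3.} Tilt with $\theta\in(0,1)$ such that $\Lambda'(\theta)=0$. Then
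  $\E[\varphi(L_t)]\asymp e^{t\Lambda_*}\Q_t[\varphi(L_t)e^{-\theta L_t}]$.
  The function $\varphi(x)e^{-\theta x}$ is positive and continuous, and it
  decays exponentially as $x\to\pm\infty$. So the last expectation is of
  order $t^{-1/2}$ by Lemma~\ref{lem:local}.

  \emph{4.} and \emph{5.} For $\kappa=\kappa_c$, Lemmas~\ref{lem:diffusive}
  and \ref{lem:spread} with $\theta=0$ give $\E[\varphi(L_t)]\asymp\sqrt t$.
  For $\kappa<\kappa_c$ we have $\E[\varphi(L_t)]\geq\E[L_t]\geq r(\kappa)t$.

  Finally, we check that the subcritical cases all occur. By
  \eqref{eq:Lambda-bounds}, $\Lambda'(1)\geq\Lambda(1)>0$ for $\kappa$
  slightly above $\kappa_c$. By \eqref{eq:increments},
  \[
    \Lambda'(1)\leq\Lambda(2)-\Lambda(1)\leq2b+d-\kappa p(1-p),
  \]
  which is negative for large $\kappa$. As the differentiable convex
  functions $\Lambda_\kappa$ depend continuously on $\kappa$, so does
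  $\Lambda_\kappa'(1)$. Hence it has a zero in between.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}

We compare the integrated dual process with the running maximum of $L$. Let
\[
  J(s,t):=\int_s^t\rho(s,v)\,dv,\qquad J_t:=J(0,t),\qquad
  M_t:=\sup_{v\leq t}L_v.
\]
By \eqref{eq:rho}, $J(s,t)\leq J(s,v)+J(v,t)$. Both $J_t$ and $M_t$ are
continuous and non-decreasing in $t$. The strong Markov property at their
passage times shows that, for $x,y\geq0$,
\begin{align}\label{eq:NBU}
  \Pw(J_t>x+y)\leq\Pw(J_t>x)\,\Pw(J_t>y),\qquad
  \Pw(M_t>x+y)\leq\Pw(M_t>x)\,\Pw(M_t>y).
\end{align}
So any tight family of the variables $J_t/\sqrt t$ or $M_t/\sqrt t$ has
uniformly exponential tails.

\begin{lemma}\label{lem:ratio}
  Let $\kappa=\kappa_c$. There is a constant $a\in[0,\infty)$ with
  $J_t/M_t\to a$ almost surely.
\end{lemma}
\begin{proof}
  Let $T_0:=0$ and $T_{k+1}:=\inf\{t>T_k:L(T_k,t)\geq K+1\}$. These times are
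  finite by Lemma~\ref{lem:donsker}, and they cut the environment into iid
  pieces. As $L$ has no upward jumps, $L(T_k,T_{k+1})=K+1$. By
  \eqref{eq:additive},
  \begin{align}\label{eq:ladder}
    1\leq L_{T_{k+1}}-L_{T_k}\leq K+1,\qquad
    L_{T_k}\leq M_t\leq L_{T_k}+K+1\quad\text{for }T_k\leq t\leq T_{k+1}.
  \end{align}

  We claim that $\E[J_{T_1}]<\infty$. By Lemma~\ref{lem:donsker} there is
  $C_1$ such that, with $h_j:=C_1j^2$, we have
  $\Pw(L_{h_j}\geq j+2K+1)\geq\frac14$ for all integers $j\geq1$. Fix $j$,
  and put $\tau_1:=0$ and
  $\tau_{i+1}:=\inf\{v\geq\tau_i+h_j:L_v\geq-j\}$. On $\{\tau_i<T_1\}$,
  \eqref{eq:additive} shows that $T_1\leq\tau_i+h_j$ with conditional
  probability at least $\frac14$. So the expected time that $L$ spends in
  $[-j,\infty)$ before $T_1$ is at most $4h_j$. By \eqref{eq:rho},
  \[
    \E[J_{T_1}]\leq\E\Big[\int_0^{T_1}1\wedge e^{L_v}\,dv\Big]
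    \leq\sum_{j\geq1}4h_je^{1-j}<\infty.
  \]

  Kingman's subadditive ergodic theorem now applies to $J(T_m,T_n)$ and to
  $L(T_m,T_n)$. Thus $J_{T_n}/n\to a_1\in[0,\infty)$ and
  $L_{T_n}/n\to a_2\in[1,K+1]$ almost surely, with deterministic limits. By
  \eqref{eq:ladder} and monotonicity, $J_t/M_t\to a_1/a_2$.
\end{proof}

\begin{lemma}\label{lem:window}
  Let $t_n\to\infty$ and $\sqrt{t_n}\,r(\kappa_n)\to\mu\in\R$, and let $w>0$.
  \begin{enumerate}
  \item We have
    $\sqrt{t_n}\,\Pw_{\kappa_n}(Z_{wt_n}>0)\to
    a\,\E[(\mu+\sigma\cN/\sqrt w)^+]$.
  \item If $A_n\neq\emptyset$ are finite sets with
    $\log|A_n|/\sqrt{t_n}\to y\in[0,\infty]$, then
    \[
      \Pw_{\kappa_n}(\xi^{A_n}_{0,wt_n}\neq\emptyset)
      \to\Pw\Big(\inf_{v\leq w}W^\mu_v>-y\Big).
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $r'\leq-\ell_0$, we have $\kappa_n-\kappa_c=O(t_n^{-1/2})$. On
  $\cF_{wt_n}$, the density of $\Pw_{\kappa_n}$ with respect to
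  $\Pw_{\kappa_c}$ has second moment
  $\exp((\kappa_n-\kappa_c)^2wt_n/\kappa_c)$, which is bounded. So
  Lemma~\ref{lem:ratio} implies $J_{wt_n}/M_{wt_n}\to a$ in
  $\Pw_{\kappa_n}$-probability. By Lemma~\ref{lem:donsker},
  $J_{wt_n}/\sqrt{t_n}$ converges in law to $a\sup_{v\leq w}W^\mu_v$, and the
  means converge by \eqref{eq:NBU}. Using the duality \eqref{eq:duality} and
  Spitzer's identity for Brownian motion, we get
  \[
    \int_0^w\sqrt{t_n}\,\Pw_{\kappa_n}(Z_{vt_n}>0)\,dv
    \longrightarrow a\,\E\Big[\sup_{v\leq w}W^\mu_v\Big]
    =a\int_0^w\frac{\E[(W_v^\mu)^+]}v\,dv
  \]
  for every $w>0$. The integrands on the left are non-increasing in $v$, and
  the one on the right is continuous. So the integrands converge, which is
  \emph1. Part \emph2.\ follows from Lemmas~\ref{lem:lower} and
  \ref{lem:donsker}, because $\inf_{v\leq w}W_v^\mu$ has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
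  \emph{1.} This is Lemma~\ref{lem:window}.\emph1 with $w=1$ and
  $\mu=\eta x$. Theorem~\ref{thm:regimes}.\emph4 shows that $a>0$.

  \emph{2.} Let $\kappa\uparrow\kappa_c$, and write $r=r(\kappa)$,
  $t=r^{-2}$ and $\zeta:=\Pw_\kappa(Z_v>0\text{ for all }v)$. We have to show
  $\zeta/r\to a$. By Lemma~\ref{lem:window}.\emph1 with $\mu=1$,
  \[
    r^{-1}\Pw_\kappa(Z_{wt}>0)\longrightarrow
    \Phi(w):=a\,\E[(1+\sigma\cN/\sqrt w)^+].
  \]
  Since $\Phi(w)\to a$ as $w\to\infty$, we get $\limsup\zeta/r\leq a$.

  For the converse we first show that large sets survive. For
  $(k-1)t\leq v\leq kt$ we have $L_v\geq L_{kt}-M^{(k)}$, where $M^{(k)}$ is
  the supremum of $L(v,kt)$ over these $v$. By time reversal, $M^{(k)}$ has
  the law of $M_t$. For $k,m\geq1$, uniformly in $\kappa$ near $\kappa_c$,
  \[
    \Pw\big(rL_{kt}<\tfrac k2-\tfrac m2\big)
    +\Pw\big(rM^{(k)}>\tfrac k4+\tfrac m2\big)\leq Ce^{-c(k+m)}.
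  \]
  For the first term, use $r\E[L_{kt}]\geq k$ and \eqref{eq:mgf} with
  $\theta$ a small negative multiple of $r$. For the second, use
  Lemma~\ref{lem:donsker} and \eqref{eq:NBU}. So, with probability at least
  $1-Ce^{-cm}$, we have $L_v\geq rv/4-m/r$ for all $v\geq0$, and then
  $\int_0^\infty e^{-L_v}dv\leq4e^{m/r}/r$. By Lemma~\ref{lem:lower}, every
  set with more than $e^{2m/r}$ points survives forever with probability at
  least $1-Ce^{-cm}-o(1)$.

  By Lemma~\ref{lem:window}.\emph2, every set with at most $e^{2m/r}$ points
  dies within time $t$ with probability at least $q_m-o(1)$, where
  $q_m:=\Pw(\inf_{v\leq1}W_v^1<-2m)>0$. Hence
  \[
    (q_m-o(1))\,\Pw(0<Z_{wt}\leq e^{2m/r})
    \leq\Pw(Z_{wt}>0)-\Pw(Z_{(w+1)t}>0).
  \]
  The Markov property at time $wt$ now yields, for large $m$,
  \[
    \liminf\frac\zeta r\geq(1-Ce^{-cm})
    \Big(\Phi(w)-\frac{\Phi(w)-\Phi(w+1)}{q_m}\Big).
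  \]
  Let $w\to\infty$ and then $m\to\infty$.

  \emph{3.} By Theorem~\ref{thm:regimes}, the decay rate is $-\Lambda_*$. As
  $\kappa\downarrow\kappa_c$, \eqref{eq:expansion} shows that the convex
  functions $y\mapsto r^{-2}\Lambda_\kappa(|r|y)$ converge pointwise to
  $\frac12\sigma^2y^2-y$. So their minimisers tend to $\sigma^{-2}$ and their
  minima to $-1/(2\sigma^2)$. This gives $-\Lambda_*\sim r^2/(2\sigma^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}}

\begin{proof}
  \emph{1.} By Lemma~\ref{lem:lower},
  \[
    \inf_{v\leq t+1}L_v-\log(C(t+1))\leq\log u_t\leq\inf_{v\leq t}L_v.
  \]
  The claim follows from Lemma~\ref{lem:donsker} and the reflection
  principle.

  \emph{2.} Let $Y\in[0,\infty]$ be a subsequential limit in law of
  $\log Z_t/(\sigma\sqrt t)$ given $Z_t>0$, taken independent of $\cN$. For
  $w>0$, we compute the limit of $\Pw(Z_{(1+w)t}>0\mid Z_t>0)$ in two ways:
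  by the Markov property and Lemma~\ref{lem:window}.\emph2, and by
  Theorem~\ref{thm:critical}.\emph1. This gives
  \[
    \Pw(\sqrt w\,|\cN|<Y)=(1+w)^{-1/2}.
  \]
  Letting $w\to0$ and $w\to\infty$, we see that $0<Y<\infty$ almost surely.
  The identity determines the law of $\log Y-\log|\cN|$. The characteristic
  function $s\mapsto2^{is/2}\Gamma(\frac{1+is}2)/\sqrt\pi$ of $\log|\cN|$ has
  no zeros, so it also determines the law of $Y$. The law with tail
  $e^{-y^2/2}$ satisfies it, because $\E[e^{-w\cN^2/2}]=(1+w)^{-1/2}$.

  \emph{3.} We have $\Lambda(0)=0<\Lambda'(0)$, and
  $\Lambda(\theta)\to\infty$ as $\theta\to-\infty$ by
  \eqref{eq:Lambda-bounds}. By convexity, $\alpha$ exists and is unique,
  $\Lambda<0$ on $(-\alpha,0)$, and $\Lambda'(-\alpha)<0$. As
  $\kappa\uparrow\kappa_c$, \eqref{eq:expansion} gives
  $r^{-2}\Lambda_\kappa(-ry)\to\frac12\sigma^2y^2-y$. Hence
  $\alpha\sim2r/\sigma^2$.

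  For integers $j\geq0$ let $T_j:=\inf\{v:L_v\leq-j\}$, so that
  $-j-\ell\leq L_{T_j}\leq-j$. Tilt with $\theta=-\alpha$. By $(Q)$, we have
  $\Q_t(T_j\leq t)\asymp e^{\alpha j}\Pw(T_j\leq t)$, uniformly in $j$ and
  $t$. The left side tends to $1$ as $t\to\infty$, by
  Lemma~\ref{lem:diffusive}. Thus
  \[
    \Pw(T_j<\infty)\asymp e^{-\alpha j}.
  \]
  On $\{T_j<\infty\}$ we have $u_\infty\leq e^{-j}$, which proves the lower
  bound.

  For the upper bound, define
  $V_j:=\int_0^\infty1\wedge e^{-L(T_j,T_j+v)}\,dv$ on $\{T_j<\infty\}$.
  Given $\cF_{T_j}$, it has the law of $V_0$. For $q\geq1\vee\alpha$, the
  $q$th moment of $1\wedge e^{-L_v}$ is at most $\E[e^{-\alpha L_v/2}]$,
  which decays exponentially in $v$. So $V_0$ has moments of all orders by
  Minkowski's inequality. For $T_j\leq v<T_{j+1}$, we have both $L_v>-j-1$
  and $L_v\geq L(T_j,v)-j-\ell-K$. Hence
  \[
    \int_0^\infty e^{-L_v}dv\leq C\sum_{j:\,T_j<\infty}e^jV_j.
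  \]
  If $T_n=\infty$ and $V_j\leq e^{(n-j)/2}$ whenever $T_j<\infty$, then this
  sum is at most $Ce^n$, and $u_\infty>ce^{-n}$ by Lemma~\ref{lem:lower}.
  Therefore
  \[
    \Pw(u_\infty\leq ce^{-n})
    \leq Ce^{-\alpha n}+C\sum_{j<n}e^{-\alpha j}\,\Pw(V_0>e^{(n-j)/2})
    \leq Ce^{-\alpha n}.\qedhere
  \]
\end{proof}

\appendix

\section{Product Sets}\label{S:product}

On a regular tree, a positive fraction of the points of any finite set have a
branch of the tree to themselves. The following inequality is a form of this
fact for groups. Related geometric statements are due to
\cite{BenjaminiSchramm2001}, and were used for percolation on hyperbolic
graphs by \cite{Hutchcroft2019} and on acylindrically hyperbolic groups by
\cite{ChoiSeo2025}.

\begin{proposition}\label{prop:product}
  Under $(A_1)$, there are a finite set $F\subset G$ and $c>0$ such that
  \[
    |AFB|\geq c\,|A|\,|B|\qquad\text{for all finite }A,B\subset G.
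  \]
\end{proposition}

\noindent
We need some standard facts; see \citet[Sections~4.5 and 6.1]{DGO2017},
\cite{BBF2015} and \cite{Sisto2018}. Let $G$ act non-elementarily and
acylindrically on a geodesic hyperbolic space with base point $z_0$, and let
$\delta(x,y)$ be the distance between $xz_0$ and $yz_0$. Let $E$ be the
maximal virtually cyclic subgroup containing a given loxodromic element. For
a left coset $Y$ of $E$, let $\pi_Y(x)$ be the set of points of $Y$ nearest to
$x$, and let $\delta_Y(x,y)$ be the $\delta$-diameter of
$\pi_Y(x)\cup\pi_Y(y)$. Then $\delta_Y$ is symmetric, satisfies the triangle
inequality and agrees with $\delta$ on $Y$, and
$\delta_{gY}(gx,gy)=\delta_Y(x,y)$. Moreover, there is $\vartheta>0$ such
that:
\begin{itemize}
\item[(i)] $E$ has infinite index and is $\delta$-unbounded, and its
  $\delta$-bounded subsets are finite.
\item[(ii)] $\delta_Y(x,y)\leq\delta(x,y)+\vartheta$ for all $x,y$ and $Y$.
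\item[(iii)] (Behrstock inequality) If $Y\neq Y'$, $y\in Y$ and $y'\in Y'$,
  then $\delta_Y(x,y')\wedge\delta_{Y'}(x,y)\leq\vartheta$ for all $x\in G$.
\end{itemize}
The ordering of cosets in the proof below follows \cite{BBF2015}.

\begin{proof}[Proof of Proposition~\ref{prop:product}]
  Fix $s_1,s_2,s_3$ in distinct left cosets of $E$, and let
  $R:=2\vartheta+2\max_i\delta(o,s_i)$. By (ii), $\delta_Y(x,xs_i)\leq R/2$
  for all $x$, $i$ and $Y$. Call $a$ an \emph{anchor} of the three cosets
  $as_iE$. If distinct cosets $Y,Y'$ have anchors $a,a'$, then (iii) gives
  \begin{align}\label{eq:behrstock}
    \delta_Y(x,a')\wedge\delta_{Y'}(x,a)\leq R\qquad\text{for all }x\in G.
  \end{align}
  In particular, for all $a$ and $x$, at least two of the three cosets
  $Y=as_iE$ satisfy $\delta_Y(x,a)\leq R$.

  \emph{Step 1: Choice of cosets.} Write $h_Y(x):=\delta_Y(o,x)$. Assign to
  each $a\in A$ two of its three cosets $Y$ with $h_Y(a)\leq R$. If $Y=as_iE$
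  is assigned to $a$, then $as_i$ lies in $\{y\in Y:h_Y(y)\leq\frac32R\}$, a
  set of $\delta$-diameter at most $3R$. By (i), each coset is therefore
  assigned to at most $m$ elements, where $m$ does not depend on $A$. Choose
  greedily $A'\subseteq A$ with $|A'|\geq|A|/(2m)$ such that the $2|A'|$
  assigned cosets are distinct. Let $\cY$ be the set of these cosets, and let
  $a_Y\in A'$ be the element to which $Y\in\cY$ is assigned.

  Write $Y\prec Y'$ if $h_Y(a_{Y'})>R$. This relation is irreflexive, and
  asymmetric by \eqref{eq:behrstock} with $x=o$. For distinct $Y,Y'\in\cY$
  and $x\in G$,
  \begin{align}\label{eq:behind}
    Y'\not\prec Y\ \text{ and }\ h_{Y'}(x)>2R
    \quad\Longrightarrow\quad|h_Y(x)-h_Y(a_{Y'})|\leq R.
  \end{align}
  Indeed, the left side implies $\delta_{Y'}(x,a_Y)>R$, so
  $\delta_Y(x,a_{Y'})\leq R$ by \eqref{eq:behrstock}.

  \emph{Step 2: Free cosets.} For $x\in A'$, let
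  $\cY(x):=\{Y\in\cY:h_Y(x)>4R\}$. If $Y,Y'\in\cY(x)$ are distinct and
  $Y'\not\prec Y$, then $h_Y(a_{Y'})>3R$ by \eqref{eq:behind}. So any two
  elements of $\cY(x)$ are comparable. If $Y\prec Y'\prec Y''$ in $\cY(x)$,
  then \eqref{eq:behind}, applied to the point $a_{Y''}$, gives
  $h_Y(a_{Y''})>2R$. Thus $\prec$ is a total order on $\cY(x)$. Call its
  maximal element, if there is one, the \emph{parent} of $x$. Call $Y\in\cY$
  \emph{free} if it is not the parent of any $x\in A'$. As $|\cY|=2|A'|$, at
  least $|A'|$ cosets are free. We claim that
  \begin{align}\label{eq:free}
    h_Y(x)\leq5R\qquad\text{for all free }Y\text{ and all }x\in A'.
  \end{align}
  We may assume $h_Y(x)>4R$. Put $x_0:=x$. As long as $h_Y(x_{i-1})>4R$, let
  $Y_i$ be the parent of $x_{i-1}$ and $x_i:=a_{Y_i}$. Since $Y$ is free, we
  have $Y\prec Y_i$. Also $h_{Y_{i+1}}(x_i)>4R$, so $Y_{i+1}\prec Y_i$.
  Induction on $i$, using \eqref{eq:behind} for the pair $(Y_{i+1},Y_i)$,
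  shows that $h_{Y_i}(x_j)>3R$ for all $j<i$. As $h_{Y_i}(x_i)\leq R$, the
  points $x_i$ are distinct. So the construction stops at some $k\geq1$ with
  $h_Y(x_k)\leq4R$. Now \eqref{eq:behind} for the pair $(Y,Y_k)$ and the
  point $x$ gives \eqref{eq:free}.

  It follows that the sets $\Omega_Y:=\{z\in G:h_Y(z)>6R\}$, with $Y$ free,
  are pairwise disjoint. Indeed, if $z\in\Omega_Y\cap\Omega_{Y'}$ with
  $Y\neq Y'$ and, say, $Y'\not\prec Y$, then $h_Y(a_{Y'})>5R$ by
  \eqref{eq:behind}. This contradicts \eqref{eq:free}.

  \emph{Step 3: Translates of $B$.} By (i) there is $e\in E$ with
  $\delta(o,e)>9R$. Let
  \[
    F:=\{s_ies_j^{-1}:1\leq i,j\leq3\}.
  \]
  Every $x\in B$ satisfies $\delta_{s_jE}(x,o)\leq R$ for at least two values
  of $j$. So, for some $j$, the set
  $B':=\{x\in B:\delta_{s_jE}(x,s_j)\leq\frac32R\}$ has at least
  $\frac23|B|$ elements. Let $Y$ be free, let $y=a_Ys_i\in Y$, and put
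  $g:=yes_j^{-1}\in AF$. Then $g$ maps $s_jE$ to $Y$ and $s_j$ to $ye$.
  Hence, for $x\in B'$,
  \[
    h_Y(gx)\geq\delta_Y(y,ye)-\delta_Y(o,y)-\delta_Y(gx,ye)
    >9R-\tfrac32R-\tfrac32R=6R.
  \]
  So $gB'\subseteq AFB\cap\Omega_Y$. Summing over the free cosets, we obtain
  $|AFB|\geq|A'|\,|B'|\geq|A|\,|B|/(3m)$.
\end{proof}

\begin{thebibliography}{}

\bibitem[Afanasyev et~al., 2005]{AGKV2005}
Afanasyev, V.~I., Geiger, J., Kersting, G., and Vatutin, V.~A. (2005).
Criticality for branching processes in random environment.
{\em Ann. Probab.}, 33:645--673.

\bibitem[Agresti, 1975]{Agresti1975}
Agresti, A. (1975).
On the extinction times of varying and random environment branching
processes. {\em J. Appl. Probab.}, 12:39--46.

\bibitem[Aizenman and Jung, 2007]{AizenmanJung2007}
Aizenman, M. and Jung, P. (2007).
On the critical behavior at the lower phase transition of the contact
process. {\em ALEA}, 3:301--320.

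\bibitem[Bansaye et~al., 2013]{Bansaye2013}
Bansaye, V., Pardo, J.~C., and Smadi, C. (2013).
On the extinction of continuous state branching processes with catastrophes.
{\em Electron. J. Probab.}, 18(106):1--31.

\bibitem[Barghathi et~al., 2016]{Barghathi2016}
Barghathi, H., Vojta, T., and Hoyos, J.~A. (2016).
Contact process with temporal disorder. {\em Phys. Rev. E}, 94:022111.

\bibitem[Benjamini and Schramm, 2001]{BenjaminiSchramm2001}
Benjamini, I. and Schramm, O. (2001).
Recurrence of distributional limits of finite planar graphs.
{\em Electron. J. Probab.}, 6(23):1--13.

\bibitem[Bestvina et~al., 2015]{BBF2015}
Bestvina, M., Bromberg, K., and Fujiwara, K. (2015).
Constructing group actions on quasi-trees and applications to mapping class
groups. {\em Publ. Math. IH\'ES}, 122:1--64.

\bibitem[B{\"u}hler and Puri, 1989]{BuehlerPuri1989}
B{\"u}hler, W.~J. and Puri, P.~S. (1989).
The linear birth and death process under the influence of independently
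occurring disasters. {\em Probab. Theory Related Fields}, 83:59--66.

\bibitem[Choi and Seo, 2025]{ChoiSeo2025}
Choi, I. and Seo, D. (2025).
Percolation in acylindrically hyperbolic groups. Preprint.

\bibitem[Dahmani et~al., 2017]{DGO2017}
Dahmani, F., Guirardel, V., and Osin, D. (2017).
Hyperbolically embedded subgroups and rotating families in groups acting on
hyperbolic spaces. {\em Mem. Amer. Math. Soc.}, 245(1156).

\bibitem[Geiger et~al., 2003]{GKV2003}
Geiger, J., Kersting, G., and Vatutin, V.~A. (2003).
Limit theorems for subcritical branching processes in random environment.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 39:593--620.

\bibitem[Guivarc'h and Liu, 2001]{GuivarchLiu2001}
Guivarc'h, Y. and Liu, Q. (2001).
Propri\'et\'es asymptotiques des processus de branchement en environnement
al\'eatoire. {\em C. R. Acad. Sci. Paris S\'er. I}, 332:339--344.

\bibitem[Harris, 1974]{Harris1974}
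Harris, T.~E. (1974).
Contact interactions on a lattice. {\em Ann. Probab.}, 2:969--988.

\bibitem[Hermann and Pfaffelhuber, 2020]{HP2020}
Hermann, F. and Pfaffelhuber, P. (2020).
Markov branching processes with disasters: extinction, survival and duality
to $p$-jump processes. {\em Stochastic Process. Appl.}, 130:2488--2518.

\bibitem[Hutchcroft, 2019]{Hutchcroft2019}
Hutchcroft, T. (2019).
Percolation on hyperbolic graphs. {\em Geom. Funct. Anal.}, 29:766--810.

\bibitem[Kaplan et~al., 1975]{Kaplan1975}
Kaplan, N., Sudbury, A., and Nilsen, T.~S. (1975).
A branching process with disasters. {\em J. Appl. Probab.}, 12:47--59.

\bibitem[Kesten et~al., 2022]{KSV2022}
Kesten, H., Sidoravicius, V., and Vares, M.~E. (2022).
Oriented percolation in a random environment.
{\em Electron. J. Probab.}, 27.

\bibitem[Kinzel, 1985]{Kinzel1985}
Kinzel, W. (1985).
Phase transitions of cellular automata. {\em Z. Phys. B}, 58:229--244.

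\bibitem[Kozlov, 1976]{Kozlov1976}
Kozlov, M.~V. (1976).
On the asymptotic behavior of the probability of non-extinction for critical
branching processes in a random environment.
{\em Theory Probab. Appl.}, 21:791--804.

\bibitem[Last and Penrose, 2011]{LastPenrose2011}
Last, G. and Penrose, M.~D. (2011).
Martingale representation for Poisson processes with applications to minimal
variance hedging. {\em Stochastic Process. Appl.}, 121:1588--1606.

\bibitem[Liggett, 1999]{Liggett1999}
Liggett, T.~M. (1999).
{\em Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}.
Springer.

\bibitem[Molchan, 1999]{Molchan1999}
Molchan, G.~M. (1999).
Maximum of a fractional Brownian motion: probabilities of small values.
{\em Comm. Math. Phys.}, 205:97--111.

\bibitem[Morrow et~al., 1994]{MSZ1994}
Morrow, G.~J., Schinazi, R.~B., and Zhang, Y. (1994).
The critical contact process on a homogeneous tree.
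{\em J. Appl. Probab.}, 31:250--255.

\bibitem[Osin, 2016]{Osin2016}
Osin, D. (2016).
Acylindrically hyperbolic groups.
{\em Trans. Amer. Math. Soc.}, 368:851--888.

\bibitem[Pemantle, 1992]{Pemantle1992}
Pemantle, R. (1992).
The contact process on trees. {\em Ann. Probab.}, 20:2089--2116.

\bibitem[Schonmann, 1998]{Schonmann1998}
Schonmann, R.~H. (1998).
The triangle condition for contact processes on homogeneous trees.
{\em J. Stat. Phys.}, 90:1429--1440.

\bibitem[Sisto, 2018]{Sisto2018}
Sisto, A. (2018).
Contracting elements and random walks.
{\em J. Reine Angew. Math.}, 742:79--114.

\bibitem[Spitzer, 1956]{Spitzer1956}
Spitzer, F. (1956).
A combinatorial lemma and its application to probability theory.
{\em Trans. Amer. Math. Soc.}, 82:323--339.

\bibitem[Steif and Warfheimer, 2008]{SteifWarfheimer2008}
Steif, J.~E. and Warfheimer, M. (2008).
The critical contact process in a randomly evolving environment dies out.
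{\em ALEA}, 4:337--357.

\bibitem[Swart, 2009]{Swart2009}
Swart, J.~M. (2009).
The contact process seen from a typical infected site.
{\em J. Theoret. Probab.}, 22:711--740.

\bibitem[Vazquez et~al., 2011]{Vazquez2011}
Vazquez, F., Bonachela, J.~A., L\'opez, C., and Mu\~noz, M.~A. (2011).
Temporal Griffiths phases. {\em Phys. Rev. Lett.}, 106:235702.

\bibitem[Vojta and Hoyos, 2015]{VojtaHoyos2015}
Vojta, T. and Hoyos, J.~A. (2015).
Infinite-noise criticality: nonequilibrium phase transitions in fluctuating
environments. {\em EPL}, 112:30002.

\end{thebibliography}

\end{document}
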